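# On the Role of Counting in Temporal and Other Infinite-Domain Constraint Satisfaction Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky and Rydval proved that a temporal CSP is expressible in fixed-point logic (FP) if and only if it is expressible in fixed-point logic with counting (FPC). They asked whether this holds for all CSPs. We show that it does not. On the positive side, we extend their classification to finite-on-top-of-temporal CSPs, for which the known upper bound needed an additional number sort. Every such CSP is either in FP or has linear counting width, and the border is given by the minor conditions of Bodirsky and Rydval. The positive results rest on two general theorems about CSPs that are closed under the existential pebble game. Such a CSP is in FP if its template is interpretable in $(\mathbb Q;<)$. It satisfies the minor conditions if its template is a reduct of a finitely bounded homogeneous structure, whereas $\omega$-categoricity does not suffice.

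## 1 Introduction

Counting is an essential addition to fixed-point logic, but it does not help with finite-domain constraint satisfaction. If the CSP of a finite structure is in FPC, then it is already in Datalog [1, 4]. Over infinite domains Datalog is weaker than FP, and it is less clear how FP and FPC compare.

Bodirsky and Rydval settled the comparison for *temporal structures*, the first-order reducts of $(\mathbb Q;<)$. Let $\mathrm X\subseteq\mathbb Q^3$ consist of the triples whose minimum is attained exactly twice.

**Theorem 1.1** ([9, Theorem 1.3]). *For a temporal structure $\mathbf B$, the following are equivalent.*

1. *$\mathrm{CSP}(\mathbf B)$ is expressible in FP.*
2. *$\mathrm{CSP}(\mathbf B)$ is expressible in FPC.*
3. *$\mathbf B$ pp-constructs neither $(\{0,1\};1\mathrm{IN}3)$ nor $(\mathbb Q;\mathrm X)$.*
4. *$\mathbf B$ is preserved by a constant operation, by $\min$, $\mathrm{mi}$, $\mathrm{ll}$, or by one of their duals.*

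They also characterised these structures by minor conditions $\mathcal E_{k,k+1}$ and by pseudo minor conditions $\mathcal E'_{k,k+1}$. Questions 1–3 in [9, Section 8] concern reducts of finitely bounded homogeneous structures. They ask whether each of these two families of conditions is necessary for expressibility in FP, and whether FPC collapses to FP. The authors add that the collapse might hold for all CSPs.

Bodirsky and Grzywaczyk [7] recently treated a common generalisation of finite-domain and temporal CSPs. On $[m]\times\mathbb Q$, let $<_i$ be the order of the $i$-th copy of $\mathbb Q$, and let $\sim$ relate elements of the same copy. A first-order expansion of $([m]\times\mathbb Q;<_1,\dots,<_m,\sim)$ is called *finite-on-top-of-temporal*. Write $\mathrm{FP}^*$ for FP with an ordered number sort but without counting terms, so that $\mathrm{FP}\subsetneq\mathrm{FP}^*\subsetneq\mathrm{FPC}$. Write $\mathbf E_p$ for the template of equations $x_1+\dots+x_j=c$ over $\mathbb Z_p$ with $j\le3$.

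**Theorem 1.2** ([7]). *For a finite-on-top-of-temporal structure $\mathbf B$, the following are equivalent.*

1. *$\mathrm{CSP}(\mathbf B)$ is expressible in $\mathrm{FP}^*$.*
2. *$\mathrm{CSP}(\mathbf B)$ is expressible in FPC.*
3. *$\mathbf B$ pp-constructs neither $(\mathbb Q;\mathrm X)$ nor $\mathbf E_p$ for any prime $p$.*

In [7], item 3 is stated for all non-trivial finite Abelian groups, which is equivalent by [9, Theorem 1.1]. The number sort is used to build a finite sample of the template whose size depends on the instance. Hence Theorem 1.2 does not give FP = FPC for this class. The question for arbitrary CSPs is also listed as open in [7].

### 1.1 Contributions

Our main result extends Theorem 1.1 to the larger class and widens the gap as far as possible. We call $\mathrm{CSP}(\mathbf B)$ *pebble-closed* if, for some $\ell$, an instance is satisfiable whenever Duplicator wins the existential $\ell$-pebble game from it to a *finite* satisfiable instance.

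**Theorem 1.3.** *Let $\mathbf B$ be temporal or finite-on-top-of-temporal. The following are equivalent.*

1. *$\mathrm{CSP}(\mathbf B)$ is expressible in FP.*
2. *$\mathrm{CSP}(\mathbf B)$ is expressible in FPC.*
3. *$\mathrm{CSP}(\mathbf B)$ has counting width $o(n)$.*
4. *$\mathrm{CSP}(\mathbf B)$ is pebble-closed.*
5. *$\mathbf B$ pp-constructs neither $(\mathbb Q;\mathrm X)$ nor $\mathbf E_p$ for any prime $p$.*

*If these conditions fail, then the counting width is $\Theta(n)$.*

**Theorem 1.4.** *For $\mathbf B$ as in Theorem 1.3, the following are equivalent.*

1. *$\mathrm{CSP}(\mathbf B)$ is expressible in FP.*
2. *$\mathrm{Pol}(\mathbf B)$ satisfies $\mathcal E_{k,k+1}$ for all but finitely many $k$.*
3. *$\mathrm{Pol}(\mathbf B)$ satisfies $\mathcal E'_{k,k+1}$ for all but finitely many $k$.*

Thus Questions 1–3 of [9] have positive answers for finite-on-top-of-temporal structures. The implication from item 5 to item 4 in Theorem 1.3 is derived from the correctness of the algorithm in [7]. For temporal structures it is due to Mottet [18]. The steps from item 4 to FP and to the minor conditions hold much more generally.

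**Theorem 1.5.** *If $\mathbf B$ has a first-order interpretation in $(\mathbb Q;<)$ and $\mathrm{CSP}(\mathbf B)$ is pebble-closed, then $\mathrm{CSP}(\mathbf B)$ is expressible in FP.*

**Theorem 1.6.** *If $\mathbf B$ is a first-order reduct of a finitely bounded homogeneous structure and $\mathrm{CSP}(\mathbf B)$ is pebble-closed, then there is $k_0$ such that $\mathrm{Pol}(\mathbf B)$ satisfies $\mathcal E'_{k,n}$, and hence $\mathcal E_{k,n}$, for all $n\ge k\ge k_0$.*

In particular, Questions 1 and 2 of [9] have positive answers in their full scope when FP is replaced by Datalog. The closest earlier results say that local consistency forces weak near-unanimity polymorphisms for finite promise templates [2], and pseudo weak near-unanimity polymorphisms for $\omega$-categorical templates [18]. The latter do not imply $\mathcal E_{k,k+1}$, as $(\mathbb Q;\mathrm X)$ shows [9].

One would like to drop the assumptions on the template altogether. This is impossible.

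**Theorem 1.7.** *There is a structure with a finite signature whose CSP is expressible in FPC, and even in $\mathrm{FP}^*$, but not in FP.*

**Theorem 1.8.** *There is an $\omega$-categorical structure with a finite signature whose CSP is expressible in Datalog and whose polymorphism clone satisfies $\mathcal E_{k,k+1}$ for no $k\ge3$.*

Theorem 1.7 answers the question about arbitrary CSPs from [9] and [7]. It also shows that number sorts cannot be eliminated for CSPs in general. We do not settle Questions 1–3 of [9] for all reducts of finitely bounded homogeneous structures; see Section 8.

### 1.2 Outline of the article

Section 2 fixes notation. Section 3 contains the fixed-point algorithm, and Section 4 the lower bound. We combine them in Section 5 to obtain the classification. Section 6 treats the minor conditions, and Section 7 the counterexamples.

## 2 Preliminaries

### 2.1 Structures

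Structures are countable and have finite relational signatures, unless stated otherwise. Instances are finite and non-empty. We write $\mathbf A\to\mathbf B$ if there is a homomorphism, and $\mathrm{CSP}(\mathbf B)$ is the class of instances $\mathbf A$ with $\mathbf A\to\mathbf B$.

A *pp-power* of $\mathbf B$ is a structure on $B^d$ whose relations are primitive positive definable in $\mathbf B$. We say that $\mathbf B$ *pp-constructs* every structure that is homomorphically equivalent to one of its pp-powers. This relation is transitive and preserves the satisfaction of minor conditions [5].

A structure is *homogeneous* if every isomorphism between finite substructures extends to an automorphism. It is *finitely bounded* if, for some $s$, a finite structure embeds into it whenever all its substructures with at most $s$ elements do.

### 2.2 Logics and pebble games

For FP and FPC we refer to [17, 20]. The *counting width* of a CSP maps $n$ to the least $k$ such that some sentence of the $k$-variable counting logic $\mathcal C^k$ defines the CSP on instances with at most $n$ elements. It is bounded for CSPs in FPC. It never exceeds $n$, because we can list the canonical conjunctive queries of the unsatisfiable instances. Two finite structures agree on $\mathcal C^k$, and on $\mathcal C^k_{\infty\omega}$, if Duplicator wins the bijective $k$-pebble game [15].

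An *$\ell$-strategy* from $\mathbf A$ to $\mathbf B$ is a non-empty set $W\subseteq A^\ell\times B^\ell$ such that every $(\bar a,\bar x)\in W$ has the following properties.

- The map $a_i\mapsto x_i$ is a well-defined partial homomorphism.
- For all $i\in[\ell]$ and $a\in A$, there is $x\in B$ such that replacing $(a_i,x_i)$ by $(a,x)$ yields an element of $W$.

We write $\mathbf A\Rightarrow_\ell\mathbf B$ if such a strategy exists. This is the existential $\ell$-pebble game.

**Definition 2.1.** $\mathrm{CSP}(\mathbf B)$ is *$\ell$-pebble-closed* if $\mathbf A\Rightarrow_\ell\mathbf F$ and $\mathbf F\to\mathbf B$ imply $\mathbf A\to\mathbf B$ for all finite $\mathbf A,\mathbf F$. It is *pebble-closed* if this holds for some $\ell$.

Every CSP in Datalog is pebble-closed [16]. The finiteness of $\mathbf F$ matters: allowing $\mathbf F=\mathbf B$ would characterise Datalog for $\omega$-categorical $\mathbf B$ [6].

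### 2.3 Minor conditions

For a $k$-ary operation $g$, put $g^{(i)}(x,y):=g(x,\dots,x,y,x,\dots,x)$ with $y$ in position $i$. Let $[n]^{(k)}$ be the set of strictly increasing $k$-tuples over $[n]$. The condition $\mathcal E_{k,n}$ asks for $k$-ary operations $g_{\bar t}$, for $\bar t\in[n]^{(k)}$, such that
$$g_{\bar t}^{(i)}=g_{\bar u}^{(j)}\qquad\text{whenever }t_i=u_j .$$
The condition $\mathcal E'_{k,n}$ additionally requires $g_{\bar t}=e_{\bar t}\circ g$ for a single operation $g$ and unary operations $e_{\bar t}$.

**Proposition 2.2** ([9, Sections 4.1 and 7.2]).

1. *For $j\ge2$, the relation $P_j\subseteq\mathbb Q^j$ of all tuples whose minimum is attained an even number of times is pp-definable in $(\mathbb Q;\mathrm X)$.*
2. *$\mathrm{Pol}(\mathbb Q;\mathrm X)$ fails $\mathcal E_{k,k+1}$ for odd $k\ge3$, and $\mathrm{Pol}(\mathbf E_p)$ fails it if $p$ divides $k$.*
3. *Suppose that $\mathbf B$ is $\omega$-categorical and $\mathrm{Pol}(\mathbf B)$ satisfies $\mathcal E_{k,k+1}$. If $\mathbf C$ is a pp-power of $\mathbf B$ with $(\{0,1\};1\mathrm{IN}k)\to\mathbf C$, then $([k+1];[k+1]^{(k)})\to\mathbf C$.*

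Here $1\mathrm{IN}k$ consists of the Boolean $k$-tuples with exactly one entry $1$.

## 3 A fixed-point algorithm for templates interpretable in $(\mathbb Q;<)$

In this section we prove Theorem 1.5. Instead of playing the pebble game on a sample of the template, we play it on order types. A winning condition on infinite plays replaces the finiteness of the sample. Conditions on chains, together with exponential spacing of values, were used in a similar way for register games over $\mathbb N$ by Exibard, Filiot, and Khalimov [13].

Fix $\ell$ and a structure $\mathbf B$ with an interpretation in $(\mathbb Q;<)$. Pulling back the relations along the interpretation gives a homomorphically equivalent structure. So we may assume that $B\subseteq\mathbb Q^d$, and that membership in $B$ and in each relation depends only on the order type of the rationals involved.

Note that $\mathbf A\Rightarrow_\ell\mathbf F\to\mathbf B$ holds for some finite $\mathbf F$ if and only if there is a finite $\ell$-strategy from $\mathbf A$ to $\mathbf B$.

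### 3.1 The order game

The set of *registers* is $J:=([\ell]\times[d])\cup\{\bot,\top\}$, and $J_i:=\{i\}\times[d]$. An *order type* is a total preorder on $J$ in which $\bot$ is strictly least and $\top$ is strictly greatest. Every $\bar x\in B^\ell$ has an order type. Whether $a_i\mapsto x_i$ is a partial homomorphism from an instance $\mathbf A$ to $\mathbf B$ depends only on $\bar a$ and on the order type $\theta$ of $\bar x$. If it is, we call $(\bar a,\theta)$ *legal*.

The *order game* on $\mathbf A$ starts in a legal pair $(\bar a_0,\theta_0)$. In round $t\ge1$, Spoiler picks $i_t\in[\ell]$ and changes the $i_t$-th entry of $\bar a_{t-1}$, obtaining $\bar a_t$. The registers outside $J_{i_t}$ are *kept* in this round. Duplicator picks an order type $\theta_t$ that agrees with $\theta_{t-1}$ on the kept registers and makes $(\bar a_t,\theta_t)$ legal. She loses if there is none.

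An *ascending thread* is a finite or infinite sequence of registers $j_s,j_{s+1},\dots$, indexed by consecutive times, such that each $j_{t-1}$ is kept in round $t$ and $j_{t-1}\le j_t$ holds in $\theta_t$. The step is *strict* if $j_{t-1}<j_t$ in $\theta_t$. *Descending threads* are defined dually. Duplicator wins an infinite play if no thread has infinitely many strict steps.

**Lemma 3.1.** *There is an FP sentence that holds in $\mathbf A$ if and only if Duplicator wins the order game from some legal pair. If she does, then there are a number $L$ and a winning strategy under which every thread has at most $L$ strict steps.*

*Proof.* An infinite play determines a word $(i_1,\theta_1)(i_2,\theta_2)\cdots$ over a fixed finite alphabet. A Büchi automaton can guess a thread and check that infinitely many of its steps are strict. Hence the words won by Duplicator are recognised by a deterministic parity automaton that depends only on $\ell$ and $d$ (see [14]). The product of the order game with this automaton is a parity game with a fixed number of priorities.

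The positions of this game are tuples over $A$ of bounded length, each with a tag from a fixed finite set. Its moves are quantifier-free definable in $\mathbf A$. For a fixed number of priorities, the winning region is defined by a fixed formula of the modal $\mu$-calculus [14]. Using one relation variable per tag, this formula becomes a nested simultaneous fixed-point formula over $\mathbf A$, and thus an FP formula [17].

If Duplicator wins, she has a positional winning strategy in the product [14]. Let $N$ be the number of its positions, and put $L:=N|J|$. Suppose that a thread has more than $L$ strict steps. Then two of them start in the same position and the same register. Spoiler can repeat forever the moves between these two moments. The resulting play follows the strategy and has a thread with infinitely many strict steps, a contradiction. ∎

### 3.2 From order types to finitely many values

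**Lemma 3.2.** *Duplicator wins the order game on $\mathbf A$ from some legal pair if and only if there is a finite $\ell$-strategy from $\mathbf A$ to $\mathbf B$.*

*Proof.* Given a finite strategy, Duplicator follows it and announces the order types. Give $\bot$ and $\top$ the values $-\infty$ and $+\infty$. Along a thread the values are monotone, and they change in every strict step. They come from a finite set, so she wins.

Conversely, take a strategy and a number $L$ as in Lemma 3.1, and put $\beta:=2(d+1)$. Let $\mathrm{up}_t(j)\le L$ be the largest number of strict steps of an ascending thread that ends in $j$ at time $t$. Define $\mathrm{down}_t(j)\le L$ in the same way for descending threads. If $u$ and $v$ are kept in round $t+1$, then
$$
\begin{aligned}
\mathrm{up}_{t+1}(j)&\ge\mathrm{up}_t(u)&&\text{if }u\le j\text{ in }\theta_{t+1},\\
\mathrm{down}_{t+1}(j)&\ge\mathrm{down}_t(v)&&\text{if }j\le v\text{ in }\theta_{t+1}.
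\end{aligned}\tag{1}
$$
In each line, the inequality on the left is strict if the one on the right is.

Along every play that follows the strategy, we choose integer values $x_t\colon J\to\mathbb Z$ of order type $\theta_t$. Kept registers will keep their values, and we maintain
$$x_t(j')-x_t(j)\ \ge\ \beta^{\,2L-\mathrm{up}_t(j)-\mathrm{down}_t(j')}\qquad\text{whenever }j<j'\text{ in }\theta_t.\tag{2}$$
At time $0$ we place consecutive values at distance $\beta^{2L}$.

Consider round $t+1$. A moved register that is equivalent in $\theta_{t+1}$ to a kept register takes the value of that register. Call the interval between two consecutive distinct kept values $x_t(u)<x_t(v)$ a *gap*, and let $g$ be its length. At most $d$ new values have to be placed inside it. If there is at least one, then $\mathrm{up}_t(u)\le L-1$ by (1), and so $g\ge\beta$ by (2). We place the new values at successive distances $\lfloor g/(d+1)\rfloor$, starting from $x_t(u)$. This cuts the gap into pieces of length at least $g/\beta$.

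To verify (2), let $j<j'$ in $\theta_{t+1}$. Let $u$ be a greatest kept register with $u\le j$, and let $v$ be a least kept register with $j'\le v$. They exist because $\bot$ and $\top$ are always kept.

If $j$ is equivalent to $u$ and $j'$ is equivalent to $v$, then (2) for $j,j'$ follows from (2) for $u,v$ and from (1). Otherwise, by (1), the exponent for $j,j'$ at time $t+1$ is smaller by at least one than the exponent for $u,v$ at time $t$. The interval from $x_{t+1}(j)$ to $x_{t+1}(j')$ contains a piece of every gap between $x_t(u)$ and $x_t(v)$. Its length is therefore at least $(x_t(v)-x_t(u))/\beta$, and (2) follows.

All values are integers between $x_0(\bot)$ and $x_0(\top)$. So the pairs $(\bar a_t,x_t)$ that arise in all these plays, with $\bot$ and $\top$ omitted, form a finite $\ell$-strategy. ∎

*Proof of Theorem 1.5.* Suppose that $\mathrm{CSP}(\mathbf B)$ is $\ell$-pebble-closed. Then $\mathbf A\to\mathbf B$ if and only if there is a finite $\ell$-strategy from $\mathbf A$ to $\mathbf B$. By Lemmas 3.1 and 3.2, this is expressible in FP. ∎

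## 4 A linear lower bound on the counting width

The lower bound for $(\mathbb Q;\mathrm X)$ in [9] shows that the counting width is unbounded. Linear bounds are known for finite-domain CSPs [11] and for the isomorphism problem of rigid multipedes [19]. We combine the ideas behind these results: a sparse random system with trivial kernel, the closure under short derivations from [21], and the construction of Atserias and Dawar [3].

### 4.1 Sparse rigid systems

A list of triples $(v_1,v_2,v_3)$ over $[n]$ defines, over any $\mathbb Z_p$, a matrix $M$ with rows $e_{v_1}+e_{v_2}+e_{v_3}$.

**Lemma 4.1.** *There is $\delta>0$ such that for every $n$ there is a list of $6n$ triples over $[n]$ with the following properties.*

1. *Every $v\in[n]$ is the first entry of some triple.*
2. *Among the entries of any $t\le\delta n$ triples of the list, at least $t/2$ elements occur exactly once.*
3. *Over $\mathbb Z_2$, the system $My=0$ has only the trivial solution.*

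*Proof.* For each $v$ take six triples $(v,u,u')$, choosing all $u,u'$ independently and uniformly.

For item 2, fix $t$ triples with $s$ distinct first entries, and reveal their $2t$ random entries one by one. Call an entry a *repeat* if it equals one of the first entries or an earlier entry. Given the past, this has probability at most $3t/n$. If there are $\rho$ repeats, then $s+2t-\rho$ distinct elements occur. At least $2(s+2t-\rho)-3t$ of them occur exactly once. So item 2 can fail only if $\rho>s+t/4$.

There are at most $(en/s)^s2^{6t}$ choices of the triples, and $(3et/s)^s\le e^{3t}$. For $\delta\le1/3$, item 2 therefore fails with probability at most
$$\sum_{t\le\delta n}\sum_{s\le t}\Big(\frac{en}{s}\Big)^s2^{6t}\,2^{2t}\Big(\frac{3t}{n}\Big)^{s+t/4}\le\sum_{t\ge1}t\big(2^8e^3(3\delta)^{1/4}\big)^t .$$
This is less than $1/4$ if $\delta$ is small.

For item 3, fix $y$ with $t\ge1$ non-zero entries, and put $q:=t/n$. There are $6t$ triples whose first entry is in the support of $y$. The equation of each of them holds with probability $2q(1-q)\le\min(2q,1/2)$. There are at most $(e/q)^t$ such vectors $y$, and $(e/q)\min(2q,1/2)^6\le e/16$. So item 3 fails with probability at most $\sum_{t\ge1}(e/16)^t<1/4$. ∎

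Fix such a list for a large $n$. Its triples are pairwise distinct by item 2. For a prime $p$ and $b\in\mathbb Z_p^{6n}$, define a structure $\mathbf G_b$ on $[n]\times\mathbb Z_p$ with ternary relations $R_c$, for $c\in\mathbb Z_p$. For the $i$-th triple $(v_1,v_2,v_3)$ and all $a_1,a_2,a_3\in\mathbb Z_p$, put
$$((v_1,a_1),(v_2,a_2),(v_3,a_3))\in R_c,\qquad\text{where }c=b_i+a_1+a_2+a_3 .$$

**Lemma 4.2.** *For $k:=\lfloor\delta n/4\rfloor\ge3$ and every $b$, the structures $\mathbf G_0$ and $\mathbf G_b$ agree on $\mathcal C^k_{\infty\omega}$.*

*Proof.* Write $|\cdot|$ for the number of non-zero entries of a vector. By Lemma 4.1(2), a row vector $\lambda$ with $|\lambda|\le4k$ satisfies $|\lambda|\le2|\lambda M|$.

For $S\subseteq[n]$ with $|S|\le k$, let $L_S$ be the set of vectors $\lambda M$ that are supported in $S$ and satisfy $|\lambda|\le2k$. By the inequality, $L_S$ is a subspace, and $\lambda$ is determined by $\lambda M$. Hence $\lambda M\mapsto\lambda b$ is a linear functional on $L_S$. Let $T_S$ be the set of its linear extensions to $\mathbb Z_p^S$, which we view as maps $g\colon S\to\mathbb Z_p$. For $S\subseteq S'$ we have $L_{S'}\cap\mathbb Z_p^S=L_S$. So restriction maps $T_{S'}$ onto $T_S$.

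In the bijective game, Duplicator maintains $g\in T_S$, where $S$ is the set of first coordinates of the pebbled elements. Each pebbled $(v,a)$ is matched with $(v,a-g(v))$. This is a partial isomorphism, because $g(v_1)+g(v_2)+g(v_3)=b_i$ whenever the $i$-th triple lies in $S$. When Spoiler lifts a pebble, she restricts $g$ to the new set $S$. She chooses an extension $g_v\in T_{S\cup\{v\}}$ for every $v$, and plays the bijection $(v,a)\mapsto(v,a-g_v(v))$. ∎

### 4.2 The lower bound

Since $M$ has more rows than columns, we can fix $b$ such that $My=b$ has no solution. Interpret $R_c$ in $\mathbf E_p$ as $x+y+z=c$. The map $(v,a)\mapsto a$ shows that $\mathbf G_0\to\mathbf E_p$. The constraints on the elements $(v,0)$ show that $\mathbf G_b\not\to\mathbf E_p$.

For $p=2$ we also consider the structure $\mathbf C_{\mathrm X}$ on $\mathbb Q^2$ with the relations
$$R_1=\{((x_1,z),(x_2,z),(x_3,z)):P_4(x_1,x_2,x_3,z)\},$$
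$$R_0=\{((x_1,z),(x_2,z),(x_3,z)):P_5(x_1,x_2,x_3,z,z)\}.$$
It is a pp-power of $(\mathbb Q;\mathrm X)$ by Proposition 2.2(1). The use of an additional variable $z$ comes from [9].

**Lemma 4.3.** *For $p=2$ we have $\mathbf G_0\to\mathbf C_{\mathrm X}$ and $\mathbf G_b\not\to\mathbf C_{\mathrm X}$.*

*Proof.* The map with $(v,1)\mapsto(0,0)$ and $(v,0)\mapsto(1,0)$ is a homomorphism from $\mathbf G_0$.

Suppose that there is a homomorphism from $\mathbf G_b$. Choose a connected component $V$ of the hypergraph of triples on which $My=b$ is unsolvable. All elements of $V\times\mathbb Z_2$ receive the same second coordinate $z$. Let $\mu$ be the least of $z$ and their first coordinates. Let $\xi(v,a)\in\mathbb Z_2$ be $1$ if and only if the first coordinate of the image of $(v,a)$ is $\mu$. Let $\zeta\in\mathbb Z_2$ be $1$ if and only if $z=\mu$. Every constraint over $V$ yields
$$\xi(v_1,a_1)+\xi(v_2,a_2)+\xi(v_3,a_3)=(b_i+a_1+a_2+a_3)\,\zeta .$$
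Changing $a_1$ and using Lemma 4.1(1), we get $\xi(v,1)=\xi(v,0)+\zeta$ for all $v\in V$. Moreover, $y_v:=\xi(v,0)$ solves $My=\zeta b$ on $V$. So $\zeta=0$ by the choice of $V$. Then $y$, extended by zeros, is in the kernel of $M$, and $y=0$ by Lemma 4.1(3). Hence $\mu$ is not attained at all, a contradiction. ∎

**Theorem 4.4.** *If a structure $\mathbf B$ pp-constructs $(\mathbb Q;\mathrm X)$ or some $\mathbf E_p$, then $\mathrm{CSP}(\mathbf B)$ has counting width $\Theta(n)$.*

*Proof.* By the above, $\mathbf B$ has a pp-power $\mathbf C$, say of dimension $d$, with $\mathbf G_0\to\mathbf C$ and $\mathbf G_b\not\to\mathbf C$ for all large $n$. Given $\mathbf G$, replace each element by $d$ variables. Replace each constraint by its defining pp-formula, using fresh quantified variables. The equality atoms generate an equivalence relation. Instead of factoring by it, close all relations under it; the result $\Gamma(\mathbf G)$ is homomorphically equivalent to the quotient. So $\Gamma(\mathbf G)\to\mathbf B$ if and only if $\mathbf G\to\mathbf C$.

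The structures $\mathbf G_0$ and $\mathbf G_b$ have $O(n)$ constraints, so $\Gamma(\mathbf G_0)$ and $\Gamma(\mathbf G_b)$ have $O(n)$ elements. The elements of $\Gamma(\mathbf G)$ can be represented by triples over $G$ with a tag from a fixed finite set. Its domain and relations are then defined by fixed FP formulas. Hence every $\mathcal C^j$ sentence about $\Gamma(\mathbf G)$ translates into a $\mathcal C^{3j+c}_{\infty\omega}$ sentence about $\mathbf G$, for a constant $c$ (see [20]). By Lemma 4.2, a sentence that separates $\Gamma(\mathbf G_0)$ from $\Gamma(\mathbf G_b)$ has $\Omega(n)$ variables. ∎

## 5 Classification of the CSPs in FP

We first state what we need from [7]. Let $\mathbf B$ be finite-on-top-of-temporal with domain $[m]\times\mathbb Q$, and let $\mathbf A$ be an instance with $n$ variables. Add a trivial constraint on every variable and on every pair of variables. A *list system* assigns to each constraint a set of satisfying assignments with values in $[m]\times[n]$.

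- It is *$0$-consistent* if all lists are non-empty and any two lists have the same projection to each common variable.
- It is *$(j+1)$-consistent* if it is $0$-consistent and every member of every list is the only member of that list in some $j$-consistent subsystem.

The algorithm of [7, Section 3.2] starts with the full lists and deletes assignments that fail nested singleton tests. It never deletes a member of a $2$-consistent system. Its correctness therefore gives the following.

**Theorem 5.1** ([7]). *Suppose that $\mathbf B$ pp-constructs neither $(\mathbb Q;\mathrm X)$ nor any $\mathbf E_p$. If $\mathbf A$ has a $2$-consistent list system, then $\mathbf A\to\mathbf B$.*

**Lemma 5.2.** *Under the hypothesis of Theorem 5.1, $\mathrm{CSP}(\mathbf B)$ is pebble-closed.*

*Proof.* Let $s\ge2$ bound the arities, and suppose that $\mathbf A\Rightarrow_{3s}\mathbf F\to\mathbf B$ with $\mathbf F$ finite. An automorphism of $\mathbf B$ moves the image of $\mathbf F$ into $[m]\times[n]$ for some $n\ge|A|$. After adding isolated variables, we may assume that $|A|=n$.

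Let $\mathcal H$ be the set of all restrictions of the partial homomorphisms in the resulting strategy. Every member of $\mathcal H$ extends within $\mathcal H$ to every larger domain of size at most $3s$. For $h\in\mathcal H$, let the system $L^h$ list, for each constraint, those assignments $u$ of its variables for which $h\cup u\in\mathcal H$.

If $|\mathrm{dom}\,h|\le2s$, then $L^h$ is $0$-consistent. If $u$ is in a list of $L^h$, then $L^{h\cup u}$ is a subsystem of $L^h$ in which this list is $\{u\}$. So $L^h$ is $1$-consistent if $|\mathrm{dom}\,h|\le s$, and $L^\emptyset$ is $2$-consistent. Now Theorem 5.1 applies. ∎

*Proof of Theorem 1.3.* The implications (1)⇒(2)⇒(3) are clear. Theorem 4.4 gives (3)⇒(5) and the final statement.

(5)⇒(4). For finite-on-top-of-temporal $\mathbf B$ this is Lemma 5.2. Let $\mathbf B$ be temporal. Since $(\{0,1\};1\mathrm{IN}3)$ pp-constructs all finite structures, item 3 of Theorem 1.1 holds, and hence so does item 4.

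If $\mathbf B$ has a constant polymorphism, then its CSP only forbids constraints whose relation is empty in $\mathbf B$, and it is pebble-closed. Otherwise, the polymorphism from item 4 preserves $<$. The expansion of $\mathbf B$ by $<$ and $\mathbb Q^2$ is finite-on-top-of-temporal, and its CSP is in FP by Theorem 1.1. By Theorem 1.2 and Lemma 5.2 this CSP is pebble-closed, and hence so is $\mathrm{CSP}(\mathbf B)$.

(4)⇒(1). Represent $(i,a)\in[m]\times\mathbb Q$ by the tuples $(a,y_1,\dots,y_m)$ in which $i$ is the only index with $y_i=a$. This gives an interpretation of every finite-on-top-of-temporal structure in $(\mathbb Q;<)$. So Theorem 1.5 applies in both cases. ∎

## 6 Algebraic conditions

Atserias and Dalmau [2] obtain weak near-unanimity polymorphisms from sparse instances of large chromatic number. We follow this idea, but colour sets of vertices instead of single vertices.

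### 6.1 A sparse Ramsey hypergraph

We use a theorem of Evans, Hubička, and Nešetřil [12, Theorem 1.3]. It concerns finite structures with relations and with partial functions from tuples to sets of a fixed size; substructures must be closed under the functions. If a class of such structures is closed under isomorphisms, substructures, and free amalgams, then the class of all its linearly ordered members has the Ramsey property.

**Lemma 6.1.** *Let $k>r\ge2$ and $c\ge1$. There is a finite linearly ordered graph $H$ with a family of $k$-cliques, called blocks, such that:*

1. *every vertex outside a block has at most $r$ neighbours in that block;*
2. *for every colouring of the $r$-cliques with $c$ colours, there is a block whose $r$-subsets all have the same colour.*

*Proof.* Consider all finite graphs with blocks that satisfy item 1. Two distinct blocks share at most $r$ vertices. So we can encode the blocks by the partial function that sends $r+1$ distinct vertices of a block to this block. The class is closed under substructures.

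Consider the free amalgam of $H_1$ and $H_2$ over a substructure $H_0$. Let $e$ be a block, say of $H_1$, and let $v\notin e$. If $v$ lies in $H_1$, then item 1 for $v$ and $e$ is inherited from $H_1$. If $v$ lies outside $H_1$ and $e\subseteq H_0$, then it is inherited from $H_2$. In the remaining case, all neighbours of $v$ in $e$ lie in $e\cap H_0$. This set has at most $r$ elements, because $H_0$ is closed under the function.

So the class is closed under free amalgams. Item 2 is the Ramsey property, applied to an ordered $r$-clique and a single ordered block. ∎

### 6.2 Indiscernible polymorphisms

Let $\mathbf B$ be a first-order reduct of a finitely bounded homogeneous structure $\mathbf B^*$, and suppose that $\mathrm{CSP}(\mathbf B)$ is $\ell$-pebble-closed. Let $r\ge2$ bound the arities of $\mathbf B^*$, let $s$ witness finite boundedness, and fix $k>\max(\ell r,s)$.

For $F\subseteq B$, call $g\colon F^k\to B$ *$j$-indiscernible* if, for all $\bar t,\bar u\in[k]^{(j)}$, the assignment
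$$g^{(t_i)}(x,y)\mapsto g^{(u_i)}(x,y)\qquad(i\in[j],\ x,y\in F)$$
is a well-defined partial isomorphism of $\mathbf B^*$. Call $g$ *indiscernible* if this holds for all $j\le k$.

**Lemma 6.2.** *For every finite substructure $\mathbf F$ of $\mathbf B$, there is an indiscernible homomorphism $\mathbf F^k\to\mathbf B$.*

*Proof.* Let $c$ be the number of orbits of $\mathrm{Aut}(\mathbf B^*)$ on tuples of length $r|F|^2$, and take $H$ from Lemma 6.1. We build an instance $\mathbf A$ from one copy of $\mathbf F^k$ for each block. The coordinates of a copy are indexed by the vertices of its block in increasing order. We make two kinds of identifications.

- For each $x\in F$, identify the constant tuples $(x,\dots,x)$ of all copies.
- For each vertex $v$ and all $x\ne y$, identify those tuples, in the copies of blocks containing $v$, that have $y$ at coordinate $v$ and $x$ elsewhere.

Call the resulting elements $[v,x,x]$ and $[v,x,y]$, respectively.

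We claim that $\mathbf A\Rightarrow_\ell\mathbf F$. Let $Z$ be an independent set of $H$, and let $A_Z$ be the union of the copies of the blocks that meet $Z$. Each such block contains exactly one vertex of $Z$. Define $\pi_Z\colon A_Z\to F$ on its copy as the projection to this coordinate. This is well defined, since $[v,x,y]$ is sent to $y$ if $v\in Z$ and to $x$ otherwise. If $Z\subseteq Z'$ are independent, then $\pi_{Z'}$ extends $\pi_Z$.

Suppose that $|Z|\le\ell$ and that a block $e$ does not meet $Z$. At most $\ell r<k$ vertices of $e$ have a neighbour in $Z$. So we can add a vertex of $e$ to $Z$ and keep it independent.

This has two consequences. First, $\pi_Z$ is a partial homomorphism. Indeed, every constraint of $\mathbf A$ comes from the copy of some block, and $\pi_Z$ extends to a map that is a projection on this copy. Second, the pairs $(\bar a,\pi_Z(\bar a))$ with $|Z|\le\ell$ and $\bar a\in A_Z^\ell$ form an $\ell$-strategy. Indeed, $\ell-1$ vertices of $Z$ suffice to cover the pebbles that stay, and one more vertex covers the new pebble. This proves the claim.

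Since the CSP is $\ell$-pebble-closed, there is a homomorphism $h\colon\mathbf A\to\mathbf B$. Colour each $r$-subset $v_1<\dots<v_r$ of a block by the orbit of the tuple $(h[v_i,x,y])_{i\in[r],\,x,y\in F}$. Colour the other $r$-cliques arbitrarily. Restricting $h$ to the copy of a monochromatic block gives an $r$-indiscernible homomorphism $g\colon\mathbf F^k\to\mathbf B$.

Let $j<r$. Any two tuples in $[k]^{(j)}$ are connected by steps that change a single entry between $i$ and $i+1$. Since $k>r$, the two tuples of such a step can be completed to $r$-tuples by the same indices outside $\{i,i+1\}$. So $g$ is $j$-indiscernible. For $j>r$, this follows because an atomic formula involves at most $r$ elements. ∎

*Proof of Theorem 1.6.* Exhaust $B$ by finite sets $F_1\subseteq F_2\subseteq\cdots$. For each $i$, the indiscernible homomorphisms $\mathbf F_i^k\to\mathbf B$ form a non-empty finite set of orbits under $\mathrm{Aut}(\mathbf B^*)$. By König's lemma, there is an indiscernible $g\in\mathrm{Pol}(\mathbf B)$ of arity $k$.

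Let $n\ge k$, and let $F\subseteq B$ be finite. We interpret equality and the relations of $\mathbf B^*$ on $[n]\times F^2$ as follows. To evaluate an atomic formula, choose $\bar t\in[n]^{(k)}$ that contains the first coordinates of its arguments. Then replace each argument $(t_i,x,y)$ by $g^{(i)}(x,y)$. By indiscernibility, the result does not depend on $\bar t$.

Any $k$ elements are covered by a single $\bar t$. Since $k>r\ge2$, the interpretation of equality is a congruence. Since $k>s$, the quotient embeds into $\mathbf B^*$. Let $f\colon[n]\times F^2\to B$ be the induced map. By homogeneity, there are $\alpha_{\bar t}\in\mathrm{Aut}(\mathbf B^*)$ with
$$\alpha_{\bar t}\big(g^{(i)}(x,y)\big)=f(t_i,x,y)\qquad(i\in[k],\ x,y\in F).$$
So the operations $\alpha_{\bar t}\circ g$ satisfy the identities of $\mathcal E_{k,n}$ on $F$.

With $g$ fixed, these identities are equalities between values of the unary maps. They are preserved when all unary maps are composed with the same automorphism. A second application of König's lemma yields self-embeddings $e_{\bar t}$ of $\mathbf B^*$ that satisfy all of them. These are endomorphisms of $\mathbf B$, so $\mathrm{Pol}(\mathbf B)$ satisfies $\mathcal E'_{k,n}$. ∎

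*Proof of Theorem 1.4.* The structure $\mathbf B$ is a first-order reduct of finitely many copies of $(\mathbb Q;<)$, each marked by a unary predicate. This structure is finitely bounded and homogeneous. So (1)⇒(3) follows from Theorems 1.3 and 1.6. The implication (3)⇒(2) is trivial. Finally, (2) implies item 5 of Theorem 1.3 by Proposition 2.2(2), and hence it implies (1). ∎

## 7 Failures for general templates

### 7.1 A CSP in FPC which is not in FP

Dawar, Lindell, and Weinstein [10] used complete binary trees to show that FP misses some polynomial-time queries of finite-variable infinitary logic. We adapt their argument to CSPs. The additional difficulty is that a large tree can have small homomorphic images, so we forbid these images.

*Proof of Theorem 1.7.* By the time hierarchy theorem, there is a set $\Lambda\subseteq\mathbb N$ for which $n\in\Lambda$ is decidable in time $2^{O(n)}$ but not in time $n^{O(1)}$.

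The signature consists of unary symbols $\mathrm{Root}$ and $\mathrm{Leaf}$ and a ternary symbol $C$. If $C(u,v,w)$ holds, then $v$ and $w$ are *children* of $u$. A *descendant* is reached by zero or more child steps. A structure is *tangled* if it has a tuple $(u,v,w)\in C$ such that $v$ and $w$ have a common descendant.

Let $\mathbf T_n$ be the structure on the binary words of length at most $n$. Its root is the empty word, and its leaves are the words of length $n$. The relation $C$ contains $(u,u0,u1)$ and $(u,u1,u0)$ for all $u$ of length less than $n$. Let
$$\mathcal K:=\{\mathbf A:\mathbf A\text{ is finite, not tangled, and }\mathbf T_n\not\to\mathbf A\text{ for all }n\in\Lambda\}.$$
The complement of $\mathcal K$ is closed under homomorphisms. All forbidden patterns are connected, so $\mathcal K$ is closed under disjoint unions. Hence $\mathcal K$ is the CSP of the disjoint union of its members, taken up to isomorphism.

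*The class $\mathcal K$ is in $\mathrm{FP}^*$.* Being tangled is expressible in FP. Suppose that $\mathbf A$ is not tangled. Then every homomorphism $\mathbf T_n\to\mathbf A$ is injective on the leaves, so its existence implies $2^n\le|A|$. Using a number variable $j$, define inductively
$$
\begin{aligned}
\mathrm{Full}(u,0)&\Leftrightarrow\mathrm{Leaf}(u),\\
\mathrm{Full}(u,j+1)&\Leftrightarrow\exists v,w\,\big(C(u,v,w)\wedge C(u,w,v)\wedge\mathrm{Full}(v,j)\wedge\mathrm{Full}(w,j)\big).
\end{aligned}
$$
Then $\mathbf T_n\to\mathbf A$ if and only if some root $u$ satisfies $\mathrm{Full}(u,n)$. The predicate "$2^n\le|A|$ and $n\in\Lambda$" is decidable in time polynomial in $|A|$. By the Immerman–Vardi theorem, it is definable on the ordered number sort.

*The class $\mathcal K$ is not in FP.* The tree $\mathbf T_n$ is not tangled, and $\mathbf T_m\to\mathbf T_n$ only if $m=n$. So $\mathbf T_n\in\mathcal K$ if and only if $n\notin\Lambda$. It suffices to show that a fixed FP sentence can be evaluated on $\mathbf T_n$ in time polynomial in $n$.

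The orbit of a $j$-tuple under $\mathrm{Aut}(\mathbf T_n)$ is determined by the lengths of its entries and of their pairwise longest common prefixes. So there are at most $(n+1)^{j^2}$ orbits. Up to automorphisms fixing a given tuple, every further word is obtained from the empty word or a prefix of an entry by appending at most one letter and then zeros. Hence, for fixed $j$, we can compute in polynomial time representatives of all orbits, their atomic types, and their projections.

Treat the parameters of fixed-point formulas as additional coordinates. Then every relation that arises during the evaluation is a union of orbits of bounded arity. We can store it as a set of representatives, and every induction ends after polynomially many stages. So an FP definition of $\mathcal K$ would decide $\Lambda$ in time $n^{O(1)}$, a contradiction. ∎

### 7.2 Failure of the minor conditions

We use a theorem of Bodirsky, Knäuer, and Rudolph [8]. If a class of finite structures is definable in guarded second-order logic (GSO) and its complement is closed under homomorphisms, then it is a finite union of CSPs of $\omega$-categorical structures. If the class is also closed under disjoint unions, then it equals one of these CSPs. Otherwise, we could pick a member outside each of them and take the disjoint union.

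*Proof of Theorem 1.8.* The signature consists of unary symbols $S,T$, a ternary symbol $E$, and a $4$-ary symbol $D$. We read $E(p,x,q)$ as a transition from $p$ to $q$ with label $x$. A structure is *acyclic* if the arcs $p\to x$ and $x\to q$ of all transitions form no directed cycle.

A *word* of a structure is the sequence of labels along a walk of transitions from an element of $S$ to an element of $T$. Two elements $x,y$ are *twins* if there are words of the form $\bar ux\bar v$ and $\bar uy\bar v$. A *bad path* is a sequence $q_0\in S,q_1,\dots,q_m\in T$ with $m\ge1$ such that, for each $i\in[m]$, we have $D(q_{i-1},x,y,q_i)$ for some twins $x,y$. Let $\mathcal D$ be the class of finite acyclic structures without a bad path.

The complement of $\mathcal D$ is definable in Datalog. A program derives the pairs of elements that are reachable from $S$ by a common label sequence, and the pairs from which $T$ is reachable by a common label sequence. From these it derives the twins, and then it searches for a bad path or a cycle. The class $\mathcal D$ is closed under disjoint unions, because the walks that witness twins on a bad path lie in the connected component of that path.

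In an acyclic structure, the labels along a walk increase strictly in the reachability order. So two walks have the same label sequence if and only if they have the same set of labels. A walk is given by a set of $E$-tuples, over which GSO can quantify. Hence twins are definable in GSO on acyclic structures, and $\mathcal D$ is definable in GSO. It follows that $\mathcal D=\mathrm{CSP}(\mathbf B)$ for an $\omega$-categorical $\mathbf B$.

Fix $k\ge3$. For $k$-tuples $x_i=(x_i^1,\dots,x_i^k)$, let $R(x_1,\dots,x_k)$ be the formula obtained by existentially quantifying all $p_i$ and $q_i$ in
$$S(p_0)\wedge T(p_k)\wedge\bigwedge_{i=1}^{k}E(p_{i-1},x_i^i,p_i)\ \wedge\ S(q_0)\wedge T(q_{k-1})\wedge\bigwedge_{i=1}^{k-1}D(q_{i-1},x_i^i,x_{i+1}^i,q_i).$$
This defines a pp-power $\mathbf C=(B^k;R)$. A structure maps to $\mathbf C$ if and only if replacing its constraints by this formula gives a member of $\mathcal D$.

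Apply the replacement to $(\{0,1\};1\mathrm{IN}k)$. The result is acyclic and has exactly $k$ words, any two of which differ in two positions. So twins are equal. Each of its $k$ paths of $D$-tuples from $S$ to $T$ has a step labelled by the distinct elements $0^i$ and $1^i$ for some $i$. Hence there is no bad path, and $(\{0,1\};1\mathrm{IN}k)\to\mathbf C$.

Now apply it to $([k+1];[k+1]^{(k)})$, and write $x_j$ for the tuple that replaces $j$. The words of the constraints omitting $i+1$ and omitting $i$ differ only in position $i$. So $x_i^i$ and $x_{i+1}^i$ are twins for every $i\le k$. The constraint $(1,\dots,k)$ therefore gives a bad path, and this structure does not map to $\mathbf C$. By Proposition 2.2(3), $\mathrm{Pol}(\mathbf B)$ fails $\mathcal E_{k,k+1}$. ∎

## 8 Open questions

FP and FPC coincide on finite-on-top-of-temporal CSPs and differ on CSPs in general. The case of reducts of finitely bounded homogeneous structures lies between the two and remains open. We suggest the following questions.

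1. Let $\mathbf B$ be a reduct of a finitely bounded homogeneous structure with $\mathrm{CSP}(\mathbf B)$ in FPC. Is this CSP pebble-closed? By Theorem 1.6, a positive answer would settle Questions 1 and 2 of [9]. By Theorem 1.5, it would also settle Question 3 for those $\mathbf B$ that are interpretable in $(\mathbb Q;<)$.
2. Does Theorem 1.5 extend to all reducts of finitely bounded homogeneous structures?
3. Is there an $\omega$-categorical template whose CSP is in FPC but not in FP?
4. The CSP in Theorem 1.7 needs a number sort but no counting terms. Is there a CSP in FPC that is not in $\mathrm{FP}^*$?
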